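\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bA{\mathbb A}
\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\newcommand\co{\colon\,}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Higher Todd Genera and Circle Actions]{Birational invariance of
the higher Todd genera\\ by means of a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenberg's theorem states that the Strong Novikov Conjecture implies
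the birational invariance of the higher Todd genera of nonsingular
complex projective varieties. The hypothesis is known to be
unnecessary. We give a short proof of the unconditional statement that
uses no weak factorization, no sheaf cohomology, and no Riemann--Roch
or index theorem. Its two tools are resolution of singularities and the
localization formula for circle actions. The genera to be compared turn
out to be the values at $0$ and $\infty$ of a rational function without
poles.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Theorem}
\label{sec:intro}

The Novikov Conjecture predicts that the higher signatures
$\langle \cL(M)\cup u^*(x),[M]\rangle$ of a closed oriented manifold,
formed from a map $u\co M\to B\pi$ and a class $x\in H^*(B\pi,\bQ)$,
are oriented homotopy invariants. Rosenberg \cite{R} proposed a
counterpart in algebraic geometry. To state it, let $V$ be a compact
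complex manifold with Chern roots $x_i$, let
$\cT(V)=\prod x_i/(1-e^{-x_i})$ be its Todd class, and write
\[
\tau(V,y)=\langle \cT(V)\cup y,\,[V]\rangle
\qquad\text{for } y\in H^*(V,\bQ).
\]
Varieties will be irreducible and defined over $\bC$. Cohomology and
fundamental groups refer to the classical topology.

\begin{conj}[Rosenberg]
\label{conj:R}
Let $V$ be a nonsingular projective variety, $\pi$ a discrete group,
$u\co V\to B\pi$ a continuous map, and $x\in H^*(B\pi,\bQ)$. The higher
Todd genus $\tau(V,u^*x)$ is unchanged on passing to any other
nonsingular projective birational model of $V$.
\end{conj}

The main theorem of \cite{R} (Theorem 1.4 there) asserts this for the
groups that satisfy the Strong Novikov Conjecture, that is, those for
which the assembly map $K_*(B\pi)\to K_*(C^*(\pi))$ is rationally
injective. We shall prove it for all groups, in the following precise
form.

\begin{thm}
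\label{thm:main}
Let $\phi\co V'\dashrightarrow V$ be a birational map of nonsingular
projective varieties, and let $U'\subseteq V'$ be a dense Zariski open
set on which it is defined. Let $\pi$ be any discrete group and
$u\co V\to B\pi$ a continuous map. There is a map $u'\co V'\to B\pi$,
unique up to homotopy, whose restriction to $U'$ is homotopic to
$u\circ\phi$, and
\[
\tau(V',u'^*x)=\tau(V,u^*x)\qquad\text{for all } x\in H^*(B\pi,\bQ).
\]
\end{thm}

The proof occupies Sections \ref{sec:method} and \ref{sec:details}. In
Section \ref{sec:concl} we work out the simplest example.

The unconditional statement is not new. It follows from work of
Brasselet, Sch\"urmann and Yokura \cite{BSY}, and was also proved by
Block and Weinberger \cite{BW} and by Hilsum \cite{Hil}. Like
\cite{R}, these papers depend on the weak factorization theorem
\cite{AKMW}. The simplest earlier proof that we know is that of Bei and
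Piazza \cite{BP}. They resolve the graph of $\phi$ to reduce to a
birational morphism $f\co X\to V$, as we shall. They then invoke two
substantial theorems. The first says that $f_*\cO_X=\cO_V$ and
$R^if_*\cO_X=0$ for $i>0$; this is already birational invariance, in
the language of sheaves. The second is the Riemann--Roch theorem for
proper morphisms, which carries the first over to topology.

Our proof dispenses with both theorems, and works with Chern classes
from beginning to end. In their place it uses the localization formula
for circle actions, whose proof takes a few lines and is recalled
below. We do need resolution to be compatible with a $\bC^*$-action,
but that is part of the theorem as proved in the standard modern
accounts \cite{Kol,W2}.

The two halves of the argument have separate histories. The geometric
half, Theorem \ref{thm:cobordism}, uses W{\l}odarczyk's birational
cobordism \cite{W1}, in the form given in \cite[\S2]{AKMW}. The
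topological half, Theorem \ref{thm:sourcesink}, is a twisted form of
the rigidity of the Todd genus, which goes back to Atiyah and
Hirzebruch \cite{AH} and Kosniowski \cite{Kos}. Krichever \cite{Kr1}
proved rigidity without index theory. We borrow the method of removing
poles by means of fixed sets of finite subgroups from Krichever
\cite{Kr2} and from Bott and Taubes \cite{BT}. Twisting by a class
pulled back along an invariant map is an idea of Browder and Hsiang
(see the account in \cite[\S3]{BW}), and the limits that we take are
studied in general by Weber \cite{Web}. What appears to be new is that
the two halves together prove Conjecture \ref{conj:R}. We prove both of
them in full.

\section{Method of Proof}
\label{sec:method}

The one deep result that we quote is Hironaka's theorem, in its
functorial form.

\begin{thm}[{Resolution; \cite[Theorem 3.36 and Proposition 3.9.1]{Kol},
cf.\ \cite[Theorem 1.0.3]{W2}}]
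\label{thm:res}
For every projective variety $W$ there are a nonsingular projective
variety $\widetilde W$ and a birational morphism $\widetilde W\to W$
which is an isomorphism over the nonsingular locus of $W$, such that
every algebraic action of $\bC^*$ on $W$ lifts to an algebraic action
on $\widetilde W$.
\end{thm}

We also need a standard fact about fundamental groups (compare
\cite[\S2]{R} and \cite[\S2]{BP}). Recall that, by general position,
the inclusion of a dense Zariski open set in a nonsingular variety is
surjective on $\pi_1$, and is bijective on $\pi_1$ if the complement
has codimension at least $2$.

\begin{prop}
\label{prop:pi}
A birational morphism $f\co X\to V$ of nonsingular projective varieties
induces an isomorphism of fundamental groups.
\end{prop}
\begin{proof}
The rational map $f^{-1}$ is defined on an open set $V^\circ$ whose
complement has codimension at least $2$ \cite[V.5.1]{Har}. There it is
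a section of $f$, so it identifies $V^\circ$ with the open set
$f^{-1}(V^\circ)$. In the sequence
$\pi_1(V^\circ)\to\pi_1(X)\to\pi_1(V)$, the first map is onto and the
composite is bijective. Hence the second map is bijective.
\end{proof}

This lets us reduce Theorem \ref{thm:main} to a statement in which the
group does not appear.

\begin{thm}
\label{thm:morphism}
If $f\co X\to V$ is a birational morphism of nonsingular projective
varieties, then $\tau(X,f^*y)=\tau(V,y)$ for every $y\in H^*(V,\bQ)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Theorem
\ref{thm:morphism}]
Resolve the closure of the graph of $\phi$. We get a nonsingular
projective variety $X$ containing $U'$ as an open set, and birational
morphisms $p\co X\to V$ and $p'\co X\to V'$ which restrict on $U'$ to
$\phi$ and to the inclusion. Homotopy classes of maps from a connected
manifold to $B\pi$ correspond to conjugacy classes of homomorphisms
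from its fundamental group to $\pi$. Since $\pi_1(U')\to\pi_1(X)$ is
onto, the condition on $u'$ is equivalent to
$u'\circ p'\simeq u\circ p$. By Proposition \ref{prop:pi}, exactly one
homotopy class $u'$ satisfies it. Theorem \ref{thm:morphism}, applied
to $p'$ and to $p$, now gives
\[
\tau(V',u'^*x)=\tau(X,p'^*u'^*x)=\tau(X,p^*u^*x)=\tau(V,u^*x).
\qedhere
\]
\end{proof}

To describe the plan for Theorem \ref{thm:morphism}, let the unit
circle $S\subset\bC^*$ act holomorphically on a compact complex
manifold $B$. Near a point fixed by a closed subgroup of $S$, averaging
a chart over the subgroup gives holomorphic coordinates in which the
subgroup acts linearly. So the fixed set of the subgroup is a compact
complex submanifold, possibly with components of different dimensions.
If $F$ is a component of the fixed set $B^S$, its normal bundle is a
direct sum of subbundles on which $\lambda\in S$ acts by $\lambda^w$,
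for certain nonzero integers $w$. These are the \emph{weights} of $F$.

\begin{defn}
A component of $B^S$ is a \textbf{source} if all its weights are
positive, and a \textbf{sink} if all its weights are negative.
\end{defn}

We shall show that the twisted Todd genera of the sources always have
the same sum as those of the sinks. Then we shall construct an action
with $X$ as its only source and $V$ as its only sink. Nothing else will
need to be known about the other fixed components.

\section{Technical Details}
\label{sec:details}

For an $S$-space $M$, write $H_S^*(M)=H^*(ES\times_S M,\bC)$. Thus
$H^*_S(\mathrm{pt})=\bC[t]$, where $t$ is the first Chern class of the
representation of weight $1$. Let $M$ be a compact complex manifold,
not necessarily connected, with a holomorphic action of $S$.
Integration over $M$ sends a class $\alpha\in\prod_k H^k_S(M)$ to a
power series in $\bC[[t]]$. The localization formula \cite{AB,BV}
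expresses this power series as a sum of Laurent series:
\begin{equation}
\label{eq:loc}
\int_M\alpha=\sum_F\int_F\frac{\alpha|_F}{e(N_{F/M})}
\qquad\text{in }\bC((t)).
\end{equation}
Here $F$ runs over the components of $M^S$, and $e(N_{F/M})$ is the
equivariant Euler class of the normal bundle. This class becomes
invertible when $t$ is inverted, because the weights are nonzero.

We recall the reason for \eqref{eq:loc}. The stabilizers outside $M^S$
are finite, so $H_S^*(M,M^S)\cong H^*(M/S,M^S;\bC)$ vanishes in high
degrees and is killed by a power of $t$. Once $t$ is inverted, a class
on $M$ is therefore determined by its restriction to $M^S$. For
homogeneous $\alpha$ it follows that
$\alpha=\sum_F (i_F)_*\bigl(\alpha|_F/e(N_{F/M})\bigr)$, where
$(i_F)_*$ is the Gysin map of the inclusion, since both sides have the
same restriction. Now integrate, and sum over the degrees.

\begin{thm}
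\label{thm:sourcesink}
Let $S$ act holomorphically on a compact complex manifold $B$. Let
$g\co B\to Y$ be a continuous map which is constant on orbits, and let
$y\in H^*(Y,\bQ)$. Then
\[
\sum_{F\textup{ a source}}\tau(F,g^*y|_F)
=\sum_{F\textup{ a sink}}\tau(F,g^*y|_F).
\]
\end{thm}
\begin{proof}
For each component $F$ of $B^S$, list the Chern roots $\nu_j$ of the
weight summands of its normal bundle, and let $w_j$ be the weight
belonging to $\nu_j$. Put
\begin{equation}
\label{eq:R}
R(z)=\sum_F\int_F g^*y\cup\cT(F)\cup
\prod_j\frac1{1-z^{-w_j}e^{-\nu_j}}.
\end{equation}
With $a=z^{-w_j}$, the $j$-th factor is
\[
\frac1{1-ae^{-\nu_j}}
=\sum_{k\ge0}\frac{a^k}{(1-a)^{k+1}}\,(e^{-\nu_j}-1)^k ,
\]
and this sum is finite because $\nu_j$ is nilpotent. So $R$ is a
rational function whose poles in $\bC^*$ can only be roots of unity.
Moreover, the factor tends to $1$ as $a\to0$ and to $0$ as
$a\to\infty$. Hence $R$ is finite at $\infty$ and at $0$, with
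\[
R(\infty)=\sum_{F\text{ a source}}\tau(F,g^*y|_F),\qquad
R(0)=\sum_{F\text{ a sink}}\tau(F,g^*y|_F).
\]
It remains to show that $R$ has no pole at a root of unity $\zeta$
(including $\zeta=1$), for then $R$ is constant.

Let $M\subseteq B$ be the fixed set of $\zeta\in S$. It is
$S$-invariant, and $M^S=B^S$. Split $TB|_M$ according to the
eigenvalues $\mu$ of $\zeta$:
\[
TB|_M=TM\oplus\bigoplus_{\mu\ne1}E_\mu .
\]
The summands are $S$-equivariant, because $S$ is abelian. Let $\xi_i$
and $\epsilon_{\mu,l}$ be the equivariant Chern roots of $TM$ and of
$E_\mu$. Since $g$ is constant on orbits, it induces a map
$ES\times_SM\to Y$; let $\tilde y$ be the pull-back of $y$ under this
map. Define
\[
\alpha=\tilde y\cup\prod_i\frac{\xi_i}{1-e^{-\xi_i}}\cup
\prod_{\mu\ne1}\prod_l\frac1{1-\mu^{-1}e^{-\epsilon_{\mu,l}}}.
\]
Every factor in these products is a power series in the Chern root
concerned, so $\alpha\in\prod_kH_S^k(M)$.

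We compute $\alpha|_F/e(N_{F/M})$. The class $\tilde y$ restricts to
$g^*y|_F$. The equivariant Chern roots of $TB|_F$ are those of $TF$,
which contribute $\cT(F)$, and the classes $\nu_j+w_jt$. If
$\zeta^{w_j}=1$, then $\nu_j+w_jt$ is a root of $N_{F/M}$, and the
Euler class cancels the numerator of its Todd factor. Otherwise it is a
root of $E_\mu$ with $\mu=\zeta^{w_j}$. In both cases its contribution
is
\[
\frac1{1-\zeta^{-w_j}e^{-\nu_j-w_jt}}
=\frac1{1-(\zeta e^t)^{-w_j}e^{-\nu_j}}.
\]
Comparing \eqref{eq:loc} with \eqref{eq:R}, we obtain
\[
R(\zeta e^t)=\int_M\alpha\in\bC[[t]],
\]
where the left side stands for its Laurent expansion at $t=0$. Thus $R$
is regular at $\zeta$.
\end{proof}

That is all the topology we need. Next comes the geometric
construction.

\begin{thm}
\label{thm:cobordism}
Let $f\co X\to V$ be a birational morphism of nonsingular projective
varieties. There are a nonsingular projective variety $B$ with a
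$\bC^*$-action and an invariant morphism $g\co B\to V$ such that
\begin{enumerate}
\item the only source is a copy of $X$, on which $g$ is $f$;
\item the only sink is a copy of $V$, on which $g$ is the identity.
\end{enumerate}
\end{thm}
\begin{proof}
Like any birational morphism of projective varieties, $f$ is the
blow-up of some closed subscheme $Z\subsetneq V$, possibly singular and
nonreduced \cite[II.7.17]{Har}. Let $\bC^*$ act on $V\times\bP^1$ by
$\lambda\cdot(v,s)=(v,\lambda s)$, and let $W$ be the blow-up of
$V\times\bP^1$ along the invariant subscheme $Z\times\{0\}$. The action
lifts to $W$, and the projection $W\to V$ is invariant. The blow-up
changes nothing near $V\times\{\infty\}$. So $W$ is nonsingular there,
and $V\times\{\infty\}$ is a fixed component of weight $-1$.

The strict transform of $V\times\{0\}$ is the blow-up of $V$ along $Z$
\cite[II.7.15]{Har}, which is $X$. To describe $W$ near it, let the
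ideal of $Z$ be generated on an affine open set $\Spec A\subseteq V$ by
nonzero elements $a_1,\dots,a_r$. The part of $X$ over $\Spec A$ is
covered by the charts $X_i=\Spec A[a_1/a_i,\dots,a_r/a_i]$. The
corresponding chart of $W$ is
\[
\Spec A[s][a_1/a_i,\dots,a_r/a_i,\,s/a_i]=X_i\times\bA^1,
\]
with $s/a_i$ as the coordinate on $\bA^1$. In this chart the strict
transform is $X_i\times\{0\}$, and $\bC^*$ acts by scaling $\bA^1$.
Since $X$ is nonsingular, $W$ is nonsingular along $X$, and $X$ is a
fixed component of weight $+1$.

Let $B\to W$ be the resolution of Theorem \ref{thm:res}, and let $g$ be
the composite $B\to W\to V$. The nonsingular locus of $W$ is left
untouched, so $X$ is a source in $B$ and $V\times\{\infty\}$ is a sink.
For the same reason, $B$ contains $(V\smallsetminus Z)\times\bP^1$. For
$b$ in the dense open set $\Omega=(V\smallsetminus Z)\times\bC^*$ we
therefore have
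\begin{equation}
\label{eq:limits}
\lim_{\lambda\to0}\lambda\cdot b\in X,\qquad
\lim_{\lambda\to\infty}\lambda\cdot b\in V\times\{\infty\}.
\end{equation}

Now let $F$ be any source. Choose a small coordinate polydisc $\Delta$
centered at a point of $F$, in which $S$ acts by
\[
\lambda\cdot(b_1,\dots,b_m)=(\lambda^{k_1}b_1,\dots,\lambda^{k_m}b_m),
\qquad k_i\ge0 .
\]
For fixed $b\in\Delta$, both sides are holomorphic in $\lambda$ on a
neighborhood of the punctured disc $0<|\lambda|\le1$. They agree on the
unit circle, and hence on the whole punctured disc. So as
$\lambda\to0$, the point $\lambda\cdot b$ converges to a point of
$\Delta^S$, a connected set which lies in $F$. Taking
$b\in\Delta\cap\Omega$ and using \eqref{eq:limits}, we see that $F$
meets $X$, so $F=X$. The same argument for the inverse action shows
that $V\times\{\infty\}$ is the only sink.
\end{proof}

Applied to the morphism $g\co B\to V$ just constructed, Theorem
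\ref{thm:sourcesink} reads $\tau(X,f^*y)=\tau(V,y)$. This proves
Theorem \ref{thm:morphism}, and with it Theorem \ref{thm:main}.

\section{An Example and Concluding Remarks}
\label{sec:concl}

\begin{example}
Let $X$ be the blow-up of a surface $V$ at a point $q$, with
exceptional curve $E$. Take $y=1$, and write $\tau(X)$ and $\tau(V)$
for the Todd genera. Here $B$ is the blow-up of $V\times\bP^1$ at
$(q,0)$. It has three fixed components: the source $X$, whose normal
bundle has first Chern class $-E$; an isolated point with weights
$-1,-1,1$; and the sink $V$, whose normal bundle is trivial. Using
$E^2=-1$ and $c_1(X)\cdot E=1$, we find that their contributions to
\eqref{eq:R}, in that order, give
\[
R(z)=\left(\frac{\tau(X)\,z}{z-1}-\frac z{(z-1)^3}\right)
+\frac z{(z-1)^3}+\frac{\tau(V)}{1-z}
=\frac{\tau(X)\,z-\tau(V)}{z-1}.
\]
Regularity at $z=1$ is exactly the classical invariance of
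$(c_1^2+c_2)/12$.
\end{example}

\begin{rem}
The variety $B$ is also the starting point of the proof of weak
factorization in \cite{AKMW}. The hard part of that proof comes
afterwards. Finite stabilizers can make the intermediate quotients of
$B$ singular, and the passages from one quotient to the next must be
converted into blow-ups and blow-downs with nonsingular centers. We
never form a quotient. The finite stabilizers show up only as possible
poles of $R$ at roots of unity, and one application of \eqref{eq:loc}
removes each of these.
\end{rem}

\begin{rem}
Conjecture \ref{conj:R} concerns rational cohomology and projective
varieties, and we have kept to that setting. The Riemann--Roch proofs
also yield a refinement in integral $K$-homology \cite{BW} and an
extension to compact complex manifolds \cite{BP}. Neither is claimed
here.
\end{rem}

\end{document}
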